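\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calD}{\mathcal D}
\newcommand{\FL}{\mathfrak L}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short construction of the distorted Fourier transform]
{A short construction of the distorted Fourier transform for the linearized
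Gross--Pitaevskii equation in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landoulsi and Shahshahani constructed the distorted Fourier transform, and
proved a uniform $L^2$ bound on the flow, for a class of non-self-adjoint matrix
Schr\"odinger operators modeled on the Gross--Pitaevskii equation linearized
around a vortex in the hyperbolic plane. We give a short proof of their theorem,
and restore a sign that is missing from its printed statement. Positivity of the
energy makes the operator similar to a self-adjoint one, which gives the $L^2$
bound. The transform then comes from one Fredholm equation at each energy. No
analysis at the thresholds or at high energies is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gross--Pitaevskii equation
\begin{equation}\label{eq:GP}
 i\partial_t\Psi+\Delta_{\HH^2}\Psi+(1-|\Psi|^2)\Psi=0
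\end{equation}
on the hyperbolic plane of curvature $-\frac12$ has a stationary vortex
$\rho(r)e^{i\theta}$ of degree one, whose profile increases from $\rho(0)=0$ to
$\rho(\infty)=1$. Linearizing around it produces a matrix operator which is not
self-adjoint, even at spatial infinity. Landoulsi and Shahshahani \cite{LS}
diagonalized a class of operators of this type. They construct fundamental
systems near $r=0$ and $r=\infty$ for small and large complex energies, connect
them, treat resonant and non-resonant thresholds separately, and finally derive
an $L^2$ bound from estimates on the resulting Fourier basis.

Here we reverse the order and prove the $L^2$ bound first. Its proof supplies a
spectral measure, and it then suffices to identify that measure locally, away
from the thresholds.

\subsection{The linearized operator around the degree-one vortex}
On $L^2(\R_+,dr)$, where $\R_+=(0,\infty)$, set
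\[
 \FL_0:=-\frac12\partial_r^2+\frac{3}{8\sinh^2r}+\frac18,\qquad
 \calD:=\{f\in L^2(\R_+):\FL_0f\in L^2(\R_+)\},
\]
with derivatives taken in the sense of distributions. For real potentials
$V_1,V_2$ we consider, on the domain $\calD\times\calD$,
\begin{equation}\label{eq:L}
 \calL:=\begin{pmatrix}0&L_1\\-L_2&0\end{pmatrix},\qquad
 L_1:=\FL_0+V_1,\quad L_2:=\FL_0+2+V_2 .
\end{equation}
The choice $V_1=\rho^2-1$, $V_2=3(\rho^2-1)$ gives the operator $\calL_{GP}$
that governs equivariant perturbations of the vortex, after conjugation by
$\sinh^{1/2}r$.

\subsection{Main result}
Put $m:=\frac{\sqrt{17}}8$ and $I:=(-\infty,-m]\cup[m,\infty)$. The hypotheses
are those of \cite{LS}.

\begin{assumption}[Decay and regularity]\label{as:1}
$V_1,V_2$ are smooth and $|V_j(r)|\lesssim e^{-2r}$.
\end{assumption}

\begin{assumption}[Spectral condition]\label{as:2}
The operator $i\calL$ has essential spectrum $I$ and no other spectrum.
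\end{assumption}

\begin{assumption}[Absence of embedded eigenvalues]\label{as:3}
No point of $I$ is an eigenvalue of $i\calL$. For $j=1,2$ there is a positive
solution $f_j$ of $L_jf_j=0$ with $f_j\in L^2(0,1)$ and
$f_j\notin L^2(1,\infty)$.
\end{assumption}

We prove \cite[Theorem 1.5]{LS} in the following form. The pairing
$\langle f,g\rangle=\int_0^\infty f\cdot g\,dr$ is bilinear, and
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:1}--\ref{as:3} hold.
\begin{enumerate}
\item[(i)] $\calL$ is closed on $\calD\times\calD$ and generates a strongly
continuous group on $L^2=L^2(\R_+;\C^2)$. This group satisfies
$\|e^{t\calL}\Phi\|_{L^2}\lesssim\|\Phi\|_{L^2}$ uniformly in $t\in\R$.
\item[(ii)] There is a continuous function
$\Theta(r,\lambda)=(\theta_1,\theta_2)^t$ of $r>0$ and $|\lambda|>m$, with
$\theta_1$ even and $\theta_2$ odd in $\lambda$, such that $\Theta(\cdot,\lambda)$
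is a nonzero bounded solution of $\calL\Theta=i\lambda\Theta$. The transform
$\Phi\mapsto\langle\Theta(\cdot,\lambda),\Phi\rangle$ extends from compactly
supported $\Phi$ to all of $L^2$, and
\begin{equation}\label{eq:planch}
 \int_I|\langle\Theta(\cdot,\lambda),\Phi\rangle|^2\,d\lambda\simeq\|\Phi\|_{L^2}^2 .
\end{equation}
For all $t\in\R$ and $\Phi,\Psi\in L^2$,
\begin{equation}\label{eq:main}
 \langle e^{t\calL}\Phi,\Psi\rangle=\frac1{2\pi i}\int_Ie^{it\lambda}
 \langle\Theta(\cdot,\lambda),\sigma_1\Phi\rangle
 \langle\Theta(\cdot,\lambda),\Psi\rangle\,\sgn\lambda\,d\lambda ,
\end{equation}
and the integral converges absolutely.
\end{enumerate}
\end{theorem}

\begin{remark}[The sign]\label{rem:sign}
The statement printed in \cite{LS} has the same parities but omits the factor
$\sgn\lambda$, and in that form it cannot hold for any $\Theta$. Indeed, take
$\Phi=\Psi=(\phi,0)^t$ with $\phi\ne0$ real. The integrand would be
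$e^{it\lambda}$ times the odd function
$\langle\theta_2,\phi\rangle\langle\theta_1,\phi\rangle$, so its Lebesgue
integral would tend to $0$ as $t\downarrow0$. The left side tends to
$\|\phi\|^2_{L^2}$. The formula actually derived in \cite[\S7.3, \S9.2]{LS}
carries an odd spectral weight, and $\sgn\lambda$ is what remains when that
weight is absorbed into $\Theta$. Replacing our $\Theta$ by $i\Theta$ for
$\lambda<0$ gives the printed formula exactly, with the parities holding up to
this factor $i$.
\end{remark}

\begin{remark}
The proof uses only $|V_j|\lesssim(1+r)^{-2}$ in place of exponential decay.
Moreover, part (i) needs only that $L_1$ and $L_2$ have positive lower bounds.
For $\calL_{GP}$ this follows from the proof of Lemma \ref{lem:pos}, with
$f_1=\rho\sinh^{1/2}r$, and from $L_2=L_1+2\rho^2$. Thus (i) holds for
$\calL_{GP}$ whether or not it has eigenvalues in the gap, a question left open
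in \cite{LS}. On the other hand, the method of \cite{LS} also yields estimates
on the Fourier basis as $|\lambda|\to m$ and $|\lambda|\to\infty$. These are not
part of the theorem, and we do not reprove them.
\end{remark}

The proof has three steps.
\begin{enumerate}
\item The operator $i\calL$ is similar on $L^2$ to a self-adjoint operator. This
gives (i), and a Stone formula with a finite spectral measure.
\item For $\lambda>m$ the jump of an explicit free resolvent has rank one. By
the Fredholm alternative the same is true of the full resolvent, and $\Theta$
spans the range of the jump.
\item A finite set can carry spectral mass only through eigenvalues. The points
$\pm m$ may therefore be discarded, whether or not they are resonances.
\end{enumerate}

\subsection{References}
The proof in \cite{LS}, which is the only earlier one known to us, adapts the
Euclidean construction of L\"uhrmann, Schlag and Shahshahani \cite{LSS}, itself
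based on \cite{ES,KS}. The Euclidean problem was also solved by Collot, Germain
and Pacherie \cite{CGP}, whose inversion formula contains the sign discussed in
Remark \ref{rem:sign}.

The tools used below are known; our contribution is to combine them in this
problem. The proof of Proposition \ref{prop:sim} is the argument of Nam,
Napi\'orkowski and Solovej \cite[\S4]{NNS} for Bogoliubov transformations,
written in terms of inverses. In the language of Krein spaces it expresses the
regularity of the critical point $\infty$, for which see \'Curgus \cite{Cu}. A
self-adjoint reduction was used to obtain eigenfunction expansions in the energy
space by Komech and Kopylova \cite{KK}; Kostenko \cite{Ko} showed that for their
operator the similarity fails on $L^2$. Section \ref{sec:jump} follows the
stationary scattering method of Ikebe, Kuroda and Agmon \cite{Ik,Ku,Ag}; see
\cite{ES} for weighted resolvent identities in the matrix setting. No result of
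\cite{LS} enters the proof of Theorem \ref{thm:main}, which relies only on
textbook spectral theory and standard properties of Bessel functions.

\subsection{Organization of the paper}
Section \ref{sec:spec} contains the similarity, part (i) of the theorem, and the
Stone formula. Section \ref{sec:free} describes the free resolvent, and Section
\ref{sec:jump} computes the jump of the full one. Part (ii) is deduced in
Section \ref{sec:proof}.

\subsection{Notation and conventions}
The Hilbert space inner product is $(f,g):=\langle f,\bar g\rangle$, and
$\sigma_3:=\diag(1,-1)$. For nonnegative numbers or quadratic forms, $X\simeq Y$
means $C^{-1}X\le Y\le CX$ for some constant $C$. For a bounded operator $T$ we
write $\im T:=\frac1{2i}(T-T^*)$. For $\eta\in L^2$, $\Pi[\eta]$ is the operator
$f\mapsto(f,\eta)\eta$. Square roots are principal unless stated otherwise.

\section{Spectral properties of the linearized operator}\label{sec:spec}

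In this section we reduce $\calL$ to a self-adjoint operator. Let
\[
 h:=-\frac12\partial_r^2+\frac3{8r^2},\qquad
 v(r):=\frac38\Big(\frac1{\sinh^2r}-\frac1{r^2}\Big).
\]
Then $|v|\lesssim(1+r)^{-2}$, and
\begin{equation}\label{eq:Lj}
 L_1=h+\tfrac18+v+V_1,\qquad L_2=h+\tfrac{17}8+v+V_2 .
\end{equation}

\subsection{Positivity of the energy}

\begin{lemma}\label{lem:pos}
The operators $h,L_1,L_2$ are self-adjoint on $\calD$, and $L_1,L_2\ge c$ for
some $c>0$.
\end{lemma}

\begin{proof}
The operator $h\ge0$ is limit point at both ends. Hence it is self-adjoint on
its maximal domain, with core $C_c^\infty(\R_+)$ \cite[Appendix to \S X.1]{RS}.
These properties and the domain are unchanged by bounded real potentials, so
they pass to $\FL_0$, $L_1$ and $L_2$. For $\phi\in C_c^\infty(\R_+)$, an
integration by parts gives
\[
 (L_j\phi,\phi)=\frac12\int_0^\infty f_j^2\,|(\phi/f_j)'|^2\,dr\ge0,
\]
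so $L_j\ge0$. The bounded potential $v+V_j$ vanishes at infinity, so by Weyl's
theorem \cite[\S XIII.4]{RS} the essential spectrum of $L_j$ lies in
$[\frac18,\infty)$. Since $L_j$ is limit point at $0$, every solution of
$L_jf=0$ in $L^2(0,1)$ is a multiple of $f_j\notin L^2(\R_+)$. Thus $0$ is not
an eigenvalue, and $0\notin\spec L_j$.
\end{proof}

\subsection{The $L^2$ bound}
Define
\[
 A:=\diag(L_2,L_1),\qquad H:=\sigma_1A=\begin{pmatrix}0&L_1\\L_2&0\end{pmatrix},
 \qquad U:=\diag(1,i),
\]
so that $\calL=iUHU^{-1}$. We use two order properties of positive self-adjoint
operators. If $0<c\le X\le Y$ as forms, then $Y^{-1}\le X^{-1}$
\cite[Theorem VI.2.21]{Ka}. If $0\le X\le Y$ are bounded, then
$X^{1/2}\le Y^{1/2}$ \cite{Pe}.

\begin{prop}\label{prop:sim}
There are a self-adjoint operator $S$ and a bounded, boundedly invertible
operator $G$ on $L^2$ such that
\begin{equation}\label{eq:sim}
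 H=G^{-1}SG,\qquad G^*\sgn(S)\,G=\sigma_1 .
\end{equation}
\end{prop}

\begin{proof}
The operator $K:=A^{-1/2}\sigma_1A^{-1/2}$ is bounded, self-adjoint and
injective, so $S:=K^{-1}$ is self-adjoint. Since $L_1-L_2$ is bounded and
$L_j\ge c$, we have $\sigma_1A\sigma_1=\diag(L_1,L_2)\simeq A$. The two order
properties give, in turn,
\[
 K^2=A^{-1/2}(\sigma_1A^{-1}\sigma_1)A^{-1/2}\simeq A^{-2},\qquad |K|\simeq A^{-1}.
\]
For $u\in\dom A^{1/2}$ set $Gu:=|K|^{1/2}A^{1/2}u$. Then
$\|Gu\|^2=(|K|A^{1/2}u,A^{1/2}u)\simeq\|u\|^2$. The range of $G$ is that of
$|K|^{1/2}$, which is dense. Hence $G$ extends to an isomorphism of $L^2$.
Finally, $H^{-1}=A^{-1}\sigma_1$, and for $u\in\dom A^{1/2}$,
\begin{gather*}
 GH^{-1}u=|K|^{1/2}A^{-1/2}\sigma_1u=|K|^{1/2}KA^{1/2}u=KGu,\\
 (\sgn(K)Gu,Gu)=(KA^{1/2}u,A^{1/2}u)=(\sigma_1u,u).
\end{gather*}
Both identities extend to $L^2$ by density, and they are equivalent to
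\eqref{eq:sim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:sim}, $\calL$ is similar to $iS$. It is therefore closed, and it
generates the strongly continuous group
\[
 e^{t\calL}=UG^{-1}e^{itS}GU^{-1},\qquad \|e^{t\calL}\|\le\|G\|\,\|G^{-1}\| .
\]
A generator determines its group, so this is the evolution furnished by the
Hille--Yosida theorem.
\end{proof}

\subsection{A Stone-type formula}
Since $i\calL$ is similar to $-S$ and $I=-I$, Assumptions \ref{as:2} and
\ref{as:3} say that $\spec S=I$ and that $S$ has no eigenvalues. For $f\in L^2$
let $\mu_f$ be the spectral measure of $S$ at the vector $G\sigma_1f$. Then
\begin{equation}\label{eq:mass}
 \mu_f(\R)=\|G\sigma_1f\|^2\simeq\|f\|^2,\qquad \mu_f([-m,m])=0 .
\end{equation}
For a bounded Borel function $F$ put $F(H):=G^{-1}F(S)G$. By \eqref{eq:sim},
\begin{equation}\label{eq:calc}
 (F(H)\sigma_1f,f)=(\sgn(S)F(S)G\sigma_1f,G\sigma_1f)
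 =\int F(\lambda)\sgn\lambda\,d\mu_f(\lambda).
\end{equation}
For $z\notin\R$ let
\[
 R(z):=(A-z\sigma_1)^{-1}=(H-z)^{-1}\sigma_1 .
\]
By \eqref{eq:calc}, $\frac1\pi\im(R(z)f,f)$ is the Poisson integral of the
finite signed measure $\sgn\lambda\,d\mu_f$. Consequently
\begin{equation}\label{eq:stone}
 \int\chi(\lambda)\sgn\lambda\,d\mu_f(\lambda)
 =\lim_{\varepsilon\downarrow0}\frac1\pi\int\chi(\lambda)
 \im(R(\lambda+i\varepsilon)f,f)\,d\lambda,\qquad\chi\in C_c(\R).
\end{equation}
As $A$ is self-adjoint, real and diagonal, we also have the symmetries
\begin{equation}\label{eq:sym}
 R(z)^*f=R(\bar z)f=\overline{R(z)\bar f},\qquad R(-z)=\sigma_3R(z)\sigma_3 .
\end{equation}

\section{Green's kernel of the free operator}\label{sec:free}

In this section we write down the resolvent of a reference operator and record
the three properties of it that we need. By \eqref{eq:Lj},
\[
 A=A_0+wBw,\qquad A_0:=h+\tfrac98+\sigma_3,\qquad w(r):=(1+r)^{-1},
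\]
where $B:=w^{-2}\diag(v+V_2,v+V_1)$ is bounded and real.

\subsection{The scalar kernel}
For $k\ne0$ with $\im k\ge0$, the functions
\[
 a_k(r):=\sqrt r\,J_1(kr),\qquad b_k(r):=\sqrt r\,H_1^{(1)}(kr)
\]
solve $hu=\frac{k^2}2u$. They satisfy $a_kb_k'-a_k'b_k=2i/\pi$ and
\begin{equation}\label{eq:bessel}
\begin{aligned}
 |a_k(r)|&\lesssim|k|^{-1/2}\min(1,|k|r)^{3/2}\,e^{r\im k},\\
 |b_k(r)|&\lesssim|k|^{-1/2}\min(1,|k|r)^{-1/2}\,e^{-r\im k};
\end{aligned}
\end{equation}
see \cite[\S\S10.5, 10.7, 10.17]{DLMF}. Let $g_k$ be the integral operator with
kernel
\[
 g_k(r,s):=i\pi\,a_k(\min(r,s))\,b_k(\max(r,s)).
\]
This kernel is continuous in $(k,r,s)$, and \eqref{eq:bessel} gives
\begin{equation}\label{eq:g}
 |g_k(r,s)|\lesssim|k|^{-1}e^{-|r-s|\im k}.
\end{equation}
By the Wronskian identity, $(h-\frac{k^2}2)g_kf=f$ in the sense of distributions
for $f\in L^1$. If $\im k>0$, then $g_k$ is bounded on $L^2$ by \eqref{eq:g},
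and so $g_k=(h-\frac{k^2}2)^{-1}$. If $k>0$, then $\re b_k=a_k$, and so
\begin{equation}\label{eq:img}
 \im g_k(r,s)=\pi a_k(r)a_k(s).
\end{equation}

\subsection{The matrix kernel}
Let $Q:=\{\re z>0,\ \im z>0\}\cup(m,\infty)$. For $z\in Q$ set
\[
 \tau:=\sqrt{1+z^2},\qquad k_1:=\sqrt{2\tau-\tfrac94},\qquad
 k_2:=i\sqrt{2\tau+\tfrac94}.
\]
These functions are continuous on $Q$. If $\im z>0$, then $\im\tau>0$ and
$\im k_1,\im k_2>0$. If $z=\lambda>m$, then $\tau>\frac98$, so $k_1>0$ and
$k_2\in i\R_+$. Since $(\sigma_3-z\sigma_1)^2=\tau^2$, the matrices
\[
 P_1:=\frac12\Big(1-\frac{\sigma_3-z\sigma_1}\tau\Big),\qquad P_2:=1-P_1
\]
are complementary projections, and
$A_0-z\sigma_1=\sum_{j=1}^2(h-\frac{k_j^2}2)P_j$. Define
\[
 R_0(z):=g_{k_1}P_1+g_{k_2}P_2,\qquad T_0(z):=wR_0(z)w .
\]
The kernel of $R_0(z)$ is continuous and bounded, locally uniformly in $z\in Q$.
For $f\in L^1$ we have $(A_0-z\sigma_1)R_0(z)f=f$, and for $\im z>0$ we have
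$R_0(z)=(A_0-z\sigma_1)^{-1}$ on $L^2$.

For $z=\lambda>m$, $P_1=ee^t$, where $e$ is the real unit vector in the
direction $(\lambda,1+\tau)^t$. Put
\[
 \varphi_\lambda(r):=a_{k_1}(r)\,e .
\]
This is a nonzero, real, bounded solution of
$(A_0-\lambda\sigma_1)\varphi_\lambda=0$.

\begin{lemma}\label{lem:free}
The following hold.
\begin{enumerate}
\item[(a)] $T_0(z)$ is compact on $L^2$, and norm continuous in $z\in Q$.
\item[(b)] For $\lambda>m$, $\im T_0(\lambda)=\pi\Pi[w\varphi_\lambda]$.
\item[(c)] If $\lambda>m$, $|f|\lesssim w^2$ and
$\langle\varphi_\lambda,f\rangle=0$, then $R_0(\lambda)f\in L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w\in L^2$, the operator $T_0(z)$ is Hilbert--Schmidt, and it is
continuous in that norm by dominated convergence. This proves (a). For
$\lambda>m$ the operator $g_{k_2}P_2$ is bounded and self-adjoint on $L^2$, so
(b) follows from \eqref{eq:img}.

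In (c) it remains to consider $g_{k_1}P_1f=(g_ky)e$, where $k=k_1$ and
$y=e\cdot f$. This function is bounded because $y\in L^1$. Since
$\int_0^\infty a_ky=0$,
\[
 g_ky(r)=i\pi\int_r^\infty\big(a_k(r)b_k(s)-b_k(r)a_k(s)\big)y(s)\,ds .
\]
By \eqref{eq:bessel} this is $O(1/r)$ for $r\ge1$, so $g_ky\in L^2$.
\end{proof}

\section{Computing the jump of the resolvent}\label{sec:jump}

In this section we transfer Lemma \ref{lem:free}(b) to the weighted resolvent
$T(z):=wR(z)w$.

\begin{prop}\label{prop:jump}
The function $T$ extends norm continuously from the open first quadrant to $Q$.
There is a continuous function $\vartheta:\R_+\times(m,\infty)\to\R^2$ such that
$\vartheta_\lambda:=\vartheta(\cdot,\lambda)$ is a nonzero bounded solution of
$(A-\lambda\sigma_1)\vartheta_\lambda=0$, and
\begin{equation}\label{eq:jump}
 \im T(\lambda)=\pi\Pi[w\vartheta_\lambda],\qquad\lambda>m .
\end{equation}
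\end{prop}

\begin{proof}
Let $X(z):=1+T_0(z)B$.

\emph{Step 1: $X(\lambda)$ is invertible for $\lambda>m$.}
By the Fredholm alternative it suffices to prove injectivity. Suppose that
$\psi=-T_0(\lambda)B\psi$ with $\psi\in L^2$, and put $f:=wB\psi\in L^1$. Since
$(\psi,B\psi)$ is real, Lemma \ref{lem:free}(b) gives
\[
 0=\im(T_0(\lambda)B\psi,B\psi)=\pi|\langle\varphi_\lambda,f\rangle|^2 .
\]
The function $u:=-R_0(\lambda)f$ is bounded and $\psi=wu$. Hence $f=wBwu$, so
that $|f|\lesssim w^2$ and $(A-\lambda\sigma_1)u=-f+wBwu=0$. By Lemma
\ref{lem:free}(c), $u\in L^2$. The equation then shows that
$u\in\calD\times\calD$ and $Hu=\lambda u$. By Assumption \ref{as:3}, $u=0$, and
thus $\psi=0$.

\emph{Step 2: the jump.}
For $z\in Q$ with $\im z>0$, the resolvent identity $R=R_0-R_0wBwR$ gives
$X(z)T(z)=T_0(z)$. By Step 1 and Lemma \ref{lem:free}(a), $X(z)^{-1}$ exists and
is continuous in a neighborhood of $(m,\infty)$ in $Q$. So $T=X^{-1}T_0$
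provides the continuous extension. As $B=B^*$,
\[
 X(T-T^*)X^*=T_0X^*-XT_0^*=T_0-T_0^* .
\]
By Lemma \ref{lem:free}(b), therefore,
\[
 \im T(\lambda)=\pi\Pi[\eta_\lambda],\qquad
 \eta_\lambda:=X(\lambda)^{-1}(w\varphi_\lambda)\neq0,
\]
and $\eta_\lambda\in L^2$ depends continuously on $\lambda$. The equation
$X(\lambda)\eta_\lambda=w\varphi_\lambda$ reads
\[
 w^{-1}\eta_\lambda=\varphi_\lambda-R_0(\lambda)(wB\eta_\lambda).
\]
Here $wB\eta_\lambda\in L^1$ depends continuously on $\lambda$. Hence
$w^{-1}\eta_\lambda$ is bounded in $r$ and continuous in $(r,\lambda)$. Applying
$A_0-\lambda\sigma_1$ to both sides shows that
$(A-\lambda\sigma_1)(w^{-1}\eta_\lambda)=0$.

\emph{Step 3: a real normalization.}
By \eqref{eq:sym}, $\im T(z)$ commutes with complex conjugation for $\im z>0$,
hence also for $z=\lambda$. Thus $\Pi[\bar\eta_\lambda]=\Pi[\eta_\lambda]$, which
means that $\bar\eta_\lambda=\gamma(\lambda)\eta_\lambda$ with $|\gamma|=1$. The
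function $\gamma=(\bar\eta_\lambda,\eta_\lambda)/\|\eta_\lambda\|^2$ is
continuous on the interval $(m,\infty)$, so it has a continuous square root
$\beta$. Then $\vartheta_\lambda:=\beta(\lambda)w^{-1}\eta_\lambda$ is real and
has all the stated properties.
\end{proof}

\section{Proof of the representation of $e^{t\calL}$}\label{sec:proof}

We now prove Theorem \ref{thm:main}(ii). Extend $\vartheta$ to negative energies
by
\[
 \vartheta_{-\lambda}:=\sigma_3\vartheta_\lambda,\qquad\lambda>m,
\]
and set $\Theta(\cdot,\lambda):=\sqrt{2\pi}\,U\vartheta_\lambda$. Then $\theta_1$
is even and $\theta_2$ is odd in $\lambda$. Since $\sigma_3$ anticommutes with
$H$, we have $H\vartheta_\lambda=\lambda\vartheta_\lambda$ for all $|\lambda|>m$,
that is, $\calL\Theta=i\lambda\Theta$.

Let $f\in L^2$ have compact support, so that
$(R(z)f,f)=(T(z)w^{-1}f,w^{-1}f)$. By Proposition \ref{prop:jump} and
\eqref{eq:sym}, as $\varepsilon\downarrow0$,
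\begin{align*}
 \im(R(\lambda+i\varepsilon)f,f)&\longrightarrow
 \pi|\langle\vartheta_\lambda,f\rangle|^2,\\
 \im(R(-\lambda+i\varepsilon)f,f)
 =-\im(R(\lambda+i\varepsilon)\sigma_3f,\sigma_3f)&\longrightarrow
 -\pi|\langle\vartheta_{-\lambda},f\rangle|^2,
\end{align*}
locally uniformly in $\lambda>m$. By \eqref{eq:stone},
$d\mu_f=|\langle\vartheta_\lambda,f\rangle|^2\,d\lambda$ on $\{|\lambda|>m\}$. By
\eqref{eq:mass}, this set carries all of $\mu_f$, and
\[
 \int_I|\langle\vartheta_\lambda,f\rangle|^2\,d\lambda=\mu_f(\R)\simeq\|f\|^2 .
\]
Hence $f\mapsto\langle\vartheta_\lambda,f\rangle$ extends to a bounded map from
$L^2$ to $L^2(I)$, and \eqref{eq:planch} follows.

Now take $F(\lambda)=e^{it\lambda}$ in \eqref{eq:calc} and polarize. Since
$\vartheta_\lambda$ is real, we obtain
\begin{equation}\label{eq:H}
 \langle e^{itH}\sigma_1f,g\rangle=\int_Ie^{it\lambda}
 \langle\vartheta_\lambda,f\rangle\langle\vartheta_\lambda,g\rangle
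 \sgn\lambda\,d\lambda ,
\end{equation}
first for compactly supported $f,g$, and then for all $f,g\in L^2$ by density.
The integral converges absolutely by the Cauchy--Schwarz inequality.

Finally, given $\Phi,\Psi\in L^2$, choose
\[
 f=\sigma_1U^{-1}\Phi=-iU\sigma_1\Phi,\qquad g=U\Psi .
\]
Because $U^t=U$ and $e^{t\calL}=Ue^{itH}U^{-1}$, the left side of \eqref{eq:H}
is $\langle e^{t\calL}\Phi,\Psi\rangle$. On the right side,
\[
 \langle\vartheta_\lambda,f\rangle\langle\vartheta_\lambda,g\rangle
 =\frac1{2\pi i}\langle\Theta(\cdot,\lambda),\sigma_1\Phi\rangle
 \langle\Theta(\cdot,\lambda),\Psi\rangle .
\]
This is \eqref{eq:main}, and the proof of Theorem \ref{thm:main} is complete.
\qed

\end{document}
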